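\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VE}{\mathrm{VE}}

\title{A Reduced Form for Variational Equations of All Orders and a Converse to the Morales-Ramis-Sim\'o Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a Hamiltonian with $n$ degrees of freedom, and let $\g_m$ be the Lie algebra of the differential Galois group of its $m$-th variational equation along an integral curve. Aparicio-Monforte and Weil gave explicit conditions for $\g_m$ to be abelian when $n=2$ and $m=1$. We give such conditions for all $n$ and $m$. Whenever $\g_1$ is solvable, one formal canonical transformation puts all the variational equations into reduced form and displays generators of every $\g_m$. We deduce a converse to the Morales-Ramis-Sim\'o theorem. If all the $\g_m$ are abelian, then $H$ is formally Liouville integrable along the curve, provided that the first Galois group contains a torus of dimension $n-2$. This proviso is empty for $n=2$ and is sharp for every $n\geq3$. Along hyperbolic curves we obtain holomorphic first integrals. A cubic example shows that convergence can fail without hyperbolicity.
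\end{abstract}

\section{Introduction}

This article concerns two questions: how to recognize that the variational equations of a Hamiltonian system have abelian Lie algebras, and what this property says about the system. Let $H$ be a Hamiltonian with $n$ degrees of freedom and $\Gamma$ a non-stationary integral curve. Write $G_m$ for the differential Galois group of the variational equation of order $m$ along $\Gamma$, and $\g_m$ for its Lie algebra.

For the first question, our starting point is the main theorem of Aparicio-Monforte and Weil \cite[\S4.3]{AW12}. For $n=2$ and $m=1$, it expresses the abelianity of $\g_1$ through Risch equations and limited integration problems, by means of a list of maximal abelian subalgebras. Higher orders were considered in \cite{AW11}. Over a $C_1$-field, \cite{ADW16} gives an algorithm which reduces the equation of order $m$ once the preceding one is reduced and abelian. Completely reducible systems are treated in \cite{ACW13}, block-triangular systems in \cite{DW22}, and a general algorithm for Galois groups is given in \cite{Hr02}. An abelianity criterion in terms of integrals in the Picard-Vessiot extension appears in \cite{DM}. Thus, over the usual base fields, any single order can already be decided. These reductions treat each variational equation as a linear system, and their gauge transformations need not come from a canonical change of variables.

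For the second question, the theorem of Morales-Ruiz, Ramis and Sim\'o \cite{MRS07} states that meromorphic Liouville integrability forces every $\g_m$ to be abelian. The question of a converse goes back, as far as we know, to these authors. Formal first integrals are computed from variational equations in \cite{ABSW11,Sim}. Duval and Maciejewski \cite{DM} found a limitation of the criterion: for homogeneous potentials of degree $-2$, it gives no obstruction at any order along Darboux points. We know of no earlier general theorem deducing integrability from the abelianity of the $\g_m$.

We normalize the Hamiltonian itself, and obtain the following results.
\begin{enumerate}
\item Let $\g_1$ be solvable. Over any differential field of characteristic zero with algebraically closed constants, a single finite extension and a single formal canonical transformation reduce the variational equations of all orders. Each $\g_m$, abelian or not, is read from the coefficients of the new Hamiltonian (Theorem \ref{main}). The case $n=2$, $m=1$ gives the criterion of \cite{AW12}.
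\item In a polynomial family with a fixed solution and a fixed normal variational equation, the parameters for which $\g_m$ is abelian form an algebraic set, and one finite order decides all orders (Corollary \ref{families}).
\item Let $s$ be the dimension of a maximal torus of $G_1$. If $s\geq n-2$, in particular if $n=2$, then $H$ is formally integrable along $\Gamma$ if and only if all the $\g_m$ are abelian. This fails for every pair $(n,s)$ with $s\leq n-3$ (Theorem \ref{formal}).
\item If all the $\g_m$ are abelian and $\Gamma$ is hyperbolic, then $H$ is holomorphically integrable near $\Gamma$ (Theorem \ref{analytic}). Hyperbolicity cannot be omitted, even for $n=2$ (Proposition \ref{euler}).
\end{enumerate}

Several ingredients are classical. The normalization follows Birkhoff's scheme, with a reduction of Hermite type in place of the division by frequencies. The passage to the abelianized unipotent radical in Theorem \ref{main} is a device from Kovacic's work on the inverse problem \cite{Ko69}; see also \cite{DW22} for the direct problem. The convergence argument follows Moser \cite{Mo56} and Gong and Stolovitch \cite{GS16}.

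Section 2 fixes notation. Section 3 constructs the normal form. Section 4 proves that it is reduced at all orders and gives an algorithm. Section 5 contains the converse theorems and the counterexamples. The convergence proof is in the appendix.

\section{Background material}

The facts collected here are standard.

\subsection{Differential Galois groups}

Our reference is \cite{PS03}. Let $(k,{}')$ be a differential field of characteristic zero whose field of constants $C$ is algebraically closed. Let $Y'=AY$ be a system over $k$, with Picard-Vessiot field $K$, Galois group $G$ and Lie algebra $\g$. It is in \emph{reduced form} if $A\in\g(\bar k)$. We use three facts.
\begin{itemize}
\item[(G1)] The fixed field of $G$ is $k$. The fixed field $k^\circ$ of $G^\circ$ is the algebraic closure of $k$ in $K$, and is a finite Galois extension of $k$. The $G$-stable spaces of solutions correspond to the differential submodules over $k$.
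\item[(G2)] If $B$ is a connected linear algebraic group over $C$ and $A\in\Lie(B)(k)$, then there is a fundamental matrix $Y\in B(K)$, and $\sigma\mapsto Y^{-1}\sigma(Y)$ embeds $G$ in $B$ (\cite{PS03}, Proposition 1.31 and its proof).
\item[(G3)] If $A$ is constant, then $G$ is abelian. This is (G2) for the group of units of $C[A]$.
\end{itemize}

\subsection{Formal Hamiltonians and variational equations}

Let $z=(x_1,\dots,x_n,y_1,\dots,y_n)$. Over any coefficient field, $\m$ denotes the maximal ideal of the ring of power series in $z$. Put
$$\ad(F)\tilde F=\{F,\tilde F\}=\sum_i\Big(\frac{\partial F}{\partial x_i}\frac{\partial \tilde F}{\partial y_i}-\frac{\partial F}{\partial y_i}\frac{\partial \tilde F}{\partial x_i}\Big).$$
Series \emph{commute} if their bracket vanishes. They are \emph{independent} if their differentials in $z$ are linearly independent over the field of fractions.

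A \emph{formal Hamiltonian} over $k$ is a series $h\in\m^2\subset k[[z]]$. It defines the operator
$$D_hF=F'+\{F,h\},$$
where ${}'$ acts on the coefficients. This is a derivation of both the product and the bracket. The \emph{variational equation of order $m$} is the linear system
$$(\VE_m):\qquad F'=\ad(h)F\quad\text{on }\m/\m^{m+1}.$$
The Lie algebra $L_m=\m^2/\m^{m+2}$, with coefficients in $C$, acts faithfully on $\m/\m^{m+1}$, and we identify it with its image. The matrix of $(\VE_m)$ is then the class of $h$ in $L_m(k)$.

The Picard-Vessiot fields form a tower $K_1\subset K_2\subset\cdots$, and the maps $G_{m+1}\to G_m$ between the Galois groups are onto. The quotients $\m^j/\m^{j+1}$ are the symmetric powers of $(\VE_1)$, so the kernel of $G_m\to G_1$ is unipotent, hence connected. Consequently $G_m^\circ$ is the preimage of $G_1^\circ$, and the field $k^\circ$ does not depend on $m$. The \emph{toric rank} $s$ is the dimension of a maximal torus of $G_1$.

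\subsection{First integrals along a curve}\label{curve}

Let $H$ be holomorphic on an open subset of $\CC^{2n}$. Let $\Gamma$ be a connected embedded complex curve along which the Hamiltonian field $X_H$ is tangent and nowhere zero. Let $k$ be a field of meromorphic functions on $\Gamma$ which is stable under ${}'=X_H$ and contains $\CC$ and the restrictions of all partial derivatives of $H$. With $\gamma$ the current point of $\Gamma$, write
$$E=H(\gamma+z)-H(\gamma)=E_1+h,$$
where $E_1\neq0$ is linear and $h\in\m^2$. The system $(\VE_m)$ attached to $h$ is the dual of the linearized variational equation of \cite{MRS07}, and has the same Picard-Vessiot field. The form $E_1$ solves $(\VE_1)$, and the system induced on $E_1^\perp/kE_1$ is the \emph{normal variational equation}.

The Taylor series $F$ at $\gamma$ of a holomorphic function satisfies $F'=\{F,E_1\}$, that is, $D_hF=\{F,E\}$. In particular $D_hE=0$. We therefore call $F\in k[[z]]$ a \emph{formal first integral along $\Gamma$} if $D_hF=\{F,E\}=0$. We say that $H$ is \emph{formally integrable along $\Gamma$} if it has $n$ independent commuting formal first integrals, one of which is $E$.

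\section{Normal form of a formal Hamiltonian}

\subsection{Heights and canonical transformations}

Define the \emph{height} of the monomial $x^\alpha y^\beta$ to be
$$4n(|\alpha|+|\beta|-2)+\sum_i i(\alpha_i-\beta_i).$$
Heights add under the bracket. A monomial of degree $d$ has height at least $n(3d-8)$. So there are finitely many monomials of bounded height, and all monomials of degree at least $3$ have positive height. The other monomials of positive height are the $x_ix_j$ and the $x_iy_j$ with $i>j$. Those of height zero are the $x_iy_i$. A quadratic form has no term of negative height exactly when it stabilizes the isotropic flag
\begin{equation}\label{flag}
\langle x_n\rangle\subset\langle x_n,x_{n-1}\rangle\subset\dots\subset\langle x_n,\dots,x_1\rangle .
\end{equation}

A \emph{canonical transformation} is a continuous $k$-algebra automorphism $\Phi$ of $k[[z]]$ which preserves the bracket. Since $\Phi^{-1}\Phi'$ is a Hamiltonian derivation preserving $\m$, there is a formal Hamiltonian $\Phi[h]$ with $\Phi^{-1}D_h\Phi=D_{\Phi[h]}$. For every $m$, $\Phi$ induces a gauge equivalence between the variational equations of $h$ and $\Phi[h]$. If all terms of $\chi$ have positive height, then $e^{\ad\chi}$ is canonical, and the formula for the derivative of an exponential gives
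\begin{equation}\label{lie}
e^{\ad\chi}[h]=h-\sum_{j\geq0}\frac{(-\ad\chi)^j}{(j+1)!}\,D_h\chi .
\end{equation}

\subsection{Preparation of the first variational equation}

\begin{defn}
A formal Hamiltonian is \emph{prepared} over $k$ if
$$h=h_0+h_+,\qquad h_0=\sum_i a_ix_iy_i,$$
where all terms of $h_+$ have positive height, and where the group $\Lambda=\ZZ a_1+\dots+\ZZ a_n$ contains no non-zero element $u'/u$ with $u\in k^*$.
\end{defn}

\begin{prop}\label{prepare}
If $\g_1$ is solvable, then a linear symplectic substitution over $k^\circ$ makes $h$ prepared over $k^\circ$.
\end{prop}

\begin{proof}
The bracket is a $G_1$-invariant symplectic form on the solution space of $(\VE_1)$. By the Lie-Kolchin theorem, $G_1^\circ$ stabilizes a flag of isotropic subspaces of dimensions $1,\dots,n$. By (G1), it comes from an isotropic flag of submodules over $k^\circ$. A symplectic substitution turns this flag into (\ref{flag}), and then $h=h_0+h_+$.

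The successive quotients of the flag provide $e_i\in K_1^*$ with $e_i'=a_ie_i$. Let $R=\{\mu\in\ZZ^n: e^\mu\in k^\circ\}$. This is also the set of $\mu$ for which $\langle\mu,a\rangle$ is a logarithmic derivative in $k^\circ$. As $k^\circ$ is algebraically closed in $K_1$, the group $\ZZ^n/R$ is torsion-free, so there is a projection $\operatorname{pr}:\ZZ^n\to R$. Define $u_1,\dots,u_n\in k^\circ$ by $u^\mu=e^{\operatorname{pr}\mu}$. The substitution $x_i\mapsto x_i/u_i$, $y_i\mapsto u_iy_i$ replaces $a_i$ by $a_i-u_i'/u_i$. Hence it replaces $\langle\mu,a\rangle$ by $\langle\mu-\operatorname{pr}\mu,a\rangle$. The latter is a logarithmic derivative only if $\mu-\operatorname{pr}\mu\in R$, that is, only if $\mu=\operatorname{pr}\mu$.
\end{proof}

\subsection{Normalization}

Let $h$ be prepared over $k^\circ$. The \emph{weight} of $M=x^\alpha y^\beta$ is $\lambda=\langle\alpha-\beta,a\rangle\in\Lambda$. Weights add under the bracket, and
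$$D_{h_0}(fM)=(f'+\lambda f)M\qquad(f\in k^\circ).$$
For each $\lambda\in\Lambda$, choose a decomposition into $C$-vector spaces
\begin{equation}\label{W}
k^\circ=\{f'+\lambda f: f\in k^\circ\}\oplus W_\lambda
\end{equation}
and a basis $(w_{\lambda,j})_j$ of $W_\lambda$.

\begin{defn}
A prepared Hamiltonian is in \emph{normal form} if, for every $\lambda$, the coefficients of the monomials of weight $\lambda$ in $h_+$ lie in $W_\lambda$. It is then written uniquely as
\begin{equation}\label{nf}
h_0+\sum_{\lambda,j}w_{\lambda,j}\,p_{\lambda,j},\qquad p_{\lambda,j}\in C[[z]],
\end{equation}
where the terms of $p_{\lambda,j}$ have weight $\lambda$ and positive height. Modulo any power of $\m$, the sum is finite.
\end{defn}

\begin{prop}\label{normalize}
A canonical transformation over $k^\circ$ puts $h$ into normal form without changing $h_0$.
\end{prop}

\begin{proof}
Choose $C$-linear maps $S_\lambda:k^\circ\to k^\circ$ with $b-(S_\lambda b)'-\lambda S_\lambda b\in W_\lambda$ for all $b$. Suppose that the terms of height less than $d$ are normalized, and let $\sum b_MM$ be the part of height $d\geq1$. Put $\chi=\sum(S_{\lambda(M)}b_M)M$, where $\lambda(M)$ is the weight of $M$. By (\ref{lie}), $e^{\ad\chi}[h]$ equals $h-D_{h_0}\chi$ up to terms of height greater than $d$. So it is normalized up to height $d$. The degrees of the monomials in $\chi$ tend to infinity with $d$, and the product of these transformations converges $\m$-adically.
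\end{proof}

\section{Reduced form of all variational equations and abelianity}

\subsection{The abelianity conditions}

The group $\Lambda$ is free of finite rank. Let the torus $T=\Hom(\Lambda,C^*)$ act on monomials of weight $\lambda$ through the character $\varepsilon_\lambda(\tau)=\tau(\lambda)^{-1}$. This action is faithful and preserves the bracket. The Lie algebra of $T$ is
$$\tor=\Big\{\sum_i\ell(a_i)x_iy_i:\ \ell\in\Hom(\Lambda,C)\Big\}.$$
We have $h_0\in\tor(k^\circ)$ and $d\varepsilon_\lambda(h_0)=-\lambda$.

If $\g_1$ is not solvable, then no $\g_m$ is abelian. Our main result covers all the remaining cases. It holds for every choice of the spaces $W_\lambda$.

\begin{thm}\label{main}
Let $h$ be a formal Hamiltonian over $k$, with any number of degrees of freedom, such that $\g_1$ is solvable. Let $\tilde h=\Phi[h]$ be a normal form (\ref{nf}) over $k^\circ$, as provided by Propositions \ref{prepare} and \ref{normalize}.
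\begin{enumerate}
\item For every $m$, $\g_m$ is the Lie subalgebra of $L_m$ generated by $\tor$ and the $p_{\lambda,j}$. In particular, $\Phi$ puts every $(\VE_m)$ into reduced form, and $s=\dim\tor$.
\item The algebra $\g_m$ is abelian if and only if, modulo $\m^{m+2}$,
$$p_{\lambda,j}\equiv0\quad\text{for all $\lambda\neq0$ and all $j$},\qquad \{p_{0,i},p_{0,j}\}\equiv0\quad\text{for all }i,j.$$
\item The kernel of $D_{\tilde h}$ in $k^\circ[[z]]$ consists of the series in $C[[z]]$ which commute with $\tor$ and with all the $p_{\lambda,j}$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $m$, and let $\n\subset L_m$ be the Lie algebra generated by the $p_{\lambda,j}$. It is graded by the weights, and its elements raise heights. So $U=\exp\n$ is a unipotent algebraic group normalized by $T$. Let $B=U\rtimes T$. The class of $\tilde h$ lies in $\Lie(B)(k^\circ)$. By (G2) there is a fundamental matrix $Y\in B(K_m)$, and the Galois group $G=G_m^\circ$ over $k^\circ$ is a closed subgroup of $B$. We prove that $G=B$.

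\emph{The torus.} If $G\to T$ were not onto, some character $\varepsilon_\lambda$ of $B$ with $\lambda\neq0$ would be trivial on $G$. Then $\varepsilon_\lambda(Y)$ would lie in $k^\circ$ and have logarithmic derivative $-\lambda$. This is impossible because $\tilde h$ is prepared. Hence a maximal torus of $G$ maps onto $T$ and is a maximal torus of $B$. Maximal tori are conjugate, so after multiplying $Y$ on the right by an element of $B(C)$ we may assume that $T\subset G$. Then $G=\exp(\n_1)\rtimes T$, where $\n_1$ is a $T$-stable subalgebra of $\n$.

\emph{The unipotent part.} Suppose that $\n_1\neq\n$. Since $\n$ is nilpotent, $\n_1+[\n,\n]\neq\n$. This subspace is graded by the weights. So there is a non-zero linear form $\theta$ on $\n$ which vanishes on $\n_1+[\n,\n]$ and on every weight space but one, say that of weight $\lambda$. The formula
$$r\big(\exp(v)\,\tau\big)=\begin{pmatrix}\varepsilon_\lambda(\tau)&\theta(v)\\0&1\end{pmatrix}\qquad(v\in\n,\ \tau\in T)$$
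defines a representation of $B$, and
$$r(Y)'=\begin{pmatrix}-\lambda&w\\0&0\end{pmatrix}r(Y),\qquad w=\sum_j\theta(p_{\lambda,j})\,w_{\lambda,j}\in W_\lambda .$$
The generators span $\n$ modulo $[\n,\n]$, so some $\theta(p_{\lambda,j})$ is non-zero and $w\neq0$. On the other hand, $r(G)$ consists of matrices $\operatorname{diag}(*,1)$. The upper right entry $f$ of $r(Y)$ is therefore fixed by $G$, and lies in $k^\circ$. It satisfies $f'+\lambda f=w$, which contradicts (\ref{W}). Thus $G=B$, and (1) is proved.

The element of $\tor$ defined by $\ell$ multiplies $p_{\lambda,j}$ by $-\ell(\lambda)$. If $\lambda\neq0$, this factor is non-zero for some $\ell$. So (2) follows from (1).

Let $F\in k^\circ[[z]]$ satisfy $D_{\tilde h}F=0$. Its constant term lies in $C$, and we subtract it. Modulo $\m^{m+1}$ we have $F=Yc$ for a constant vector $c$. As $F$ is fixed by $G$, the vector $c$ is fixed by $B$. Since $Y\in B(K_m)$, it follows that $F=c$, and this vector is annihilated by $\Lie(B)$. This holds for every $m$, which gives one inclusion in (3). The other is immediate from (\ref{nf}).
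\end{proof}

\begin{exmp}
In the setting of \cite{AW12} we have $n=2$ and $m=1$, and the known solution allows us to take $a_2=0$. The normal form is
$$a_1x_1y_1+w_1\,x_2y_1+w_2\,x_1^2+w_3\,x_1x_2+w_4\,x_2^2 .$$
Up to scalars, these five monomials correspond to the matrices $M_m,M_1,M_a,M_2,M_3$ of \cite{AW12}. If $a_1\neq0$, then $\g_1$ is abelian exactly when $w_1=w_2=w_3=0$. The condition on $w_2$ concerns the normal variational equation, and the other two are the Risch equations of their third case. If $a_1=0$, then $\g_1$ is abelian exactly when $w_1=0$ or $w_2,w_3\in Cw_1$. This gives their first two cases.
\end{exmp}

\subsection{The resulting algorithm}

Assume that $k^\circ$ is effective, and that one can find the linear relations over $C$ among its elements and the solutions in $k^\circ$ of linear differential equations; see \cite{Si91} for such fields. The spaces $W_\lambda$ need not be known in advance.

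\begin{description}
\item[INPUT:] A prepared Hamiltonian $h$ and an order $m$. We compute modulo $\m^{m+2}$, and start with an empty list $(w_{\lambda,j})_j$ for each weight.
\item[Step 1:] Take the least positive height not yet treated. For each term $bM$ of that height, of weight $\lambda$, look for $f_M\in k^\circ$ and $c_j\in C$ with
$$f_M'+\lambda f_M=b-\sum_jc_jw_{\lambda,j}.$$
If there are none, put $f_M=0$ and append $b$ to the list of weight $\lambda$.
\item[Step 2:] Apply (\ref{lie}) with $\chi=\sum f_MM$. Return to Step 1 until all heights are treated.
\item[OUTPUT:] A reduced form of $(\VE_m)$, generators of $\g_m$, and the result of the test in Theorem \ref{main}(2).
\end{description}

Each list stays linearly independent modulo the image of $\partial+\lambda$, so it extends to a basis of some $W_\lambda$, and Theorem \ref{main} applies. In Step 1, the candidates for $f_M$ are the solutions in $k^\circ$ of $L\circ(\partial+\lambda)$, where $L$ is the monic operator whose solution space is spanned by $b$ and the $w_{\lambda,j}$. The algorithm solves at most one such problem for each monomial of degree at most $m+1$.

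The preparation of $h$ involves only $(\VE_1)$ and plays the role of the Kovacic step in \cite{AW12}. We add nothing to its effectivity, for which see \cite{Si91,CS99}.

\subsection{Parameters}

The conclusion of \cite{AW12} suggests that parameters should be tractable once the normal variational equation is reduced. When $h_0$ does not depend on them, this is so at all orders simultaneously.

\begin{cor}\label{families}
Let $h_c=h_0+h_+(c)\in k[c_1,\dots,c_N][[z]]$ be prepared over $k$, with $h_0$ independent of the constant parameters $c$. Let $Z_m$ be the set of $c\in C^N$ for which $\g_m$ is abelian. Then $Z_m$ is Zariski closed, with the equations of Theorem \ref{main}(2). Moreover, there is an $m_0$ such that $Z_m=Z_{m_0}$ for all $m\geq m_0$.
\end{cor}

\begin{proof}
The proofs of Proposition \ref{normalize} and Theorem \ref{main} work over any field over which the Hamiltonian is prepared. Apply the maps $S_\lambda$ to the coefficient of each monomial in $c$. Since they are $C$-linear, the normalization commutes with the specialization of $c$, and it gives $p_{\lambda,j}\in C[c][[z]]$. The conditions of Theorem \ref{main}(2) are therefore polynomial in $c$. The closed sets $Z_m$ decrease, so they stabilize.
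\end{proof}

This applies to a polynomial family $H_c$ with a common solution $\gamma(t)$ and a common normal variational equation whose Lie algebra is solvable. Indeed, prepare that equation by Proposition \ref{prepare}, lift its flag to $E_1^\perp$, and take $x_n=E_1$. If that Lie algebra is not solvable, every $Z_m$ is empty.

\section{Reduction and integrability of Hamiltonian systems}

We return to the setting of Section \ref{curve}. We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] If $F_1,\dots,F_d$ are distinct series, then $dF_1$ lies in the span of the differentials of their elementary symmetric functions.
\end{itemize}
To see this, let $Q(X)=\prod(X-F_i)$ and differentiate the identity $Q(F_1)=0$, in which $F_1$ is a simple root.

\subsection{Formal integrability}

\begin{thm}\label{formal}
Let $s$ be the toric rank of $H$ along $\Gamma$.
\begin{enumerate}
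\item If $H$ is formally integrable along $\Gamma$, then all the $\g_m$ are abelian.
\item If all the $\g_m$ are abelian and $s\geq n-2$, then $H$ is formally integrable along $\Gamma$. In particular, the two properties are equivalent when $n=2$.
\item Whenever $0\leq s\leq n-3$, there are a polynomial Hamiltonian and a curve of toric rank $s$ for which all the $G_m$ are abelian but formal integrability fails.
\end{enumerate}
\end{thm}

\begin{proof}
Part (3) is Proposition \ref{ym} below.

Part (1) is the formal version of \cite{MRS07}, and we recall the argument. Let $K=\bigcup K_m$. A basis of solutions of $(\VE_1)$ lifts, order by order, to series $\xi_1,\dots,\xi_{2n}\in K[[z]]$ annihilated by $D_h$. Then $K[[z]]=K[[\xi]]$, and the kernel of $D_h$ is $\CC[[\xi]]$, on which the bracket is non-degenerate. The groups $G_m$ act compatibly on the truncations of this ring. They preserve product and bracket, and fix the given first integrals $F_1,\dots,F_n$. An element of $\g_m$ lifts to $\varprojlim\g_j$, and so to a Hamiltonian derivation $\ad p$ of $\CC[[\xi]]$ with $\{p,F_i\}=0$. The $dF_i$ span a Lagrangian subspace, which must contain $dp$. Hence any two such series $p$ commute.

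We prove (2), first over $k^\circ$ and then over $k$.

\emph{Integrals over $k^\circ$.} Use the coordinates of the normal form. By Theorem \ref{main}, the span $\ab$ of $\tor$ and the $p_{0,j}$ is commutative, and the kernel of $D_{\tilde h}$ is the centralizer of $\ab$ in $\CC[[z]]$. This centralizer contains $\tilde E=\Phi^{-1}E$, whose linear part is non-zero and of weight zero. After a constant symplectic substitution among the variables of weight zero, and a renumbering, that linear part is $y_n$. Heights will not be used again.

Let $J_1,\dots,J_s$ be a basis of $\tor$. These are combinations of the $x_iy_i$ with $i<n$, so $s\leq n-1$. The series $\tilde E,J_1,\dots,J_s$ commute. They are independent, because their terms of lowest degree are. If $s=n-1$, they suffice.

Let $s=n-2$. If some $F\in\ab$ is independent of $\tilde E,J_1,\dots,J_s$, it is the missing integral. Otherwise the differential of every element of $\ab$ lies in the span of $d\tilde E,dJ_1,\dots,dJ_s$. In that case, any series commuting with $\tilde E$ and $\tor$ commutes with $\ab$. Choose $i<n$ with $x_iy_i\notin\tor$. The field $\{\,\cdot\,,\tilde E\}$ equals $\partial/\partial x_n$ at the origin, so the Cauchy problem
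$$\{F,\tilde E\}=0,\qquad F|_{x_n=0}=x_iy_i$$
has a unique solution in $\CC[[z]]$. By uniqueness, $F$ is $T$-invariant, so it commutes with $\tor$ and hence with $\ab$. Its part of lowest degree does not involve $x_n$, and so equals $x_iy_i$. Thus $F$ is independent of $\tilde E,J_1,\dots,J_s$ and is the missing integral.

\emph{Descent to $k$.} The group $\operatorname{Gal}(k^\circ/k)$ acts on $k^\circ[[z]]$, preserving $D_h$, $E$ and the bracket. We claim that it preserves the vector space $\Phi(\tor)$. With the notation of the proof of Theorem \ref{main}, $Z=\Phi Y$ is a fundamental matrix of $(\VE_m)$ for $h$. As $B$ is abelian,
$$\ad(\Phi J)=Z\,\ad(J)\,Z^{-1}\qquad(J\in\tor).$$
An element $\sigma\in G_m$ multiplies $Z$ on the right by a constant matrix which normalizes $B=G_m^\circ$, and hence its unique maximal torus $T$. Therefore $\sigma(\Phi J)\equiv\Phi J^\sigma$ modulo $\m^{m+2}$ for some $J^\sigma\in\tor$. The quadratic terms determine $J^\sigma$, so it depends only on $J$ and on $\sigma|_{k^\circ}$, and not on $m$. This proves the claim.

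A finite linear group on an $s$-dimensional space has $s$ algebraically independent polynomial invariants. This gives polynomials $I_1,\dots,I_s$ in the $\Phi J_i$ which lie in $k[[z]]$ and whose differentials have the same span as the $d(\Phi J_i)$. If $s=n-1$, take $E,I_1,\dots,I_s$. If $s=n-2$, every conjugate of $\Phi F$ is annihilated by $D_h$ and commutes with $E$ and $\Phi(\tor)$. By $(*)$, some elementary symmetric function of the distinct conjugates is independent of $E,I_1,\dots,I_s$. It lies in $k[[z]]$ and completes the system.
\end{proof}

For $n=2$, in a family as in Corollary \ref{families}, the formally integrable members thus form an algebraic set, and a single variational equation detects them.

\subsection{Holomorphic integrability}

Suppose that $\g_1$ is abelian. Let $\pi^\circ\subset\pi_1(\Gamma)$ be the group of loops whose monodromy lies in $G_1^\circ$. It is normal and of finite index. Its monodromy matrices for the normal variational equation are symplectic and commute, so their eigenvalues are given by characters $\rho_1^{\pm1},\dots,\rho_{n-1}^{\pm1}$ of $\pi^\circ$.

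\begin{defn}
The curve $\Gamma$ is \emph{hyperbolic} if the functions $\log|\rho_1|,\dots,\log|\rho_{n-1}|$ on $\pi^\circ$ are linearly independent over $\mathbb R$.
\end{defn}

For $n=2$, this means that the normal monodromy of some loop has an eigenvalue off the unit circle.

\begin{thm}\label{analytic}
If all the $\g_m$ are abelian and $\Gamma$ is hyperbolic, then $H$ belongs to a system of $n$ independent commuting first integrals which are holomorphic on a neighbourhood of $\Gamma$.
\end{thm}

\begin{proof}
Near a point of $\Gamma$, choose Darboux coordinates $(t,e,\zeta)$ with $e=H-H(\Gamma)$, $\zeta\in\CC^{2n-2}$ and $\Gamma=\{e=0,\ \zeta=0\}$. The germs of first integrals are the germs of functions of $(e,\zeta)$, with the bracket in $\zeta$. The flow continues them along every path in $\Gamma$. Continuation along a loop is composition with its holonomy map, which preserves $e$ and is symplectic in $\zeta$. On $e=0$, the linear part of this map has the eigenvalues of the normal monodromy.

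The Taylor series of a first integral, without its constant term, solves every $(\VE_m)$. The monodromy of $\pi^\circ$ lies in the abelian group $G_m^\circ$ for every $m$. So the holonomy maps of $\pi^\circ$ commute. By Proposition \ref{moser}, the germs invariant under $\pi^\circ$ commute pairwise, and there are $n$ independent ones, counting $e$.

The finite group $\pi_1(\Gamma)/\pi^\circ$ acts on these germs. By $(*)$, we may choose $n$ independent ones, including $H$, which are invariant under $\pi_1(\Gamma)$. They define sections over $\Gamma$ of the sheaf of holomorphic functions of the ambient space. Since $\Gamma$ is embedded, these sections extend to a connected neighbourhood, where their brackets still vanish.
\end{proof}

When $k$ is the field of all meromorphic functions on a hyperbolic curve, the Morales-Ramis-Sim\'o condition is therefore necessary and sufficient for integrability near that curve.

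\subsection{Two counterexamples}

In both examples, $\Gamma$ is a punctured coordinate axis parametrized by $e^t$. The field $k$ is either $\CC(e^t)$ or the field of all meromorphic functions on $\Gamma$.

The first example uses a theorem of Ziglin \cite{Zi83}: the Yang-Mills Hamiltonian
$$P=\tfrac12\,(y_1^2+y_2^2+x_1^2x_2^2)$$
has no meromorphic first integral on $\CC^4$ independent of $P$. Let $0\leq s\leq n-3$. Choose real numbers $\kappa_3,\dots,\kappa_n$ such that $\kappa_n=1$, the numbers $\kappa_3,\dots,\kappa_{s+2},\kappa_n$ are linearly independent over $\mathbb Q$, and the others vanish.

\begin{prop}\label{ym}
Let $H=P+\sum_{i\geq3}\kappa_ix_iy_i$, and let $\Gamma$ be the punctured $x_n$-axis. The toric rank is $s$, and all the $G_m$ are abelian. However, the field of fractions of $k[[z]]$ does not contain $n$ independent commuting elements annihilated by $D_h$.
\end{prop}

\begin{proof}
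Here $E_1=e^ty_n$ and $h=H$. The coefficients of $h$ are constant, so every $G_m$ is abelian by (G3). The field $K_1$ is generated over $k$ by $t$ and the $e^{\kappa_it}$, so the toric rank is $s$.

Write $D_h=D_0+X$ with $X=\{\,\cdot\,,P\}$. These two derivations commute. Give degree $2$ to $y_1,y_2$ and degree $1$ to the other variables. Then $D_0$ preserves degrees and $X$ raises them by $1$.

No $u\in k(z)$ satisfies $D_0u=1$. Otherwise, the flow of $D_0$ at time $2\pi iN$ would give $u(t,\tau^Nz)=u(t,z)+2\pi iN$, where $\tau$ is a diagonal unitary matrix. This is absurd at a generic point if $N\to\infty$ along a sequence with $\tau^N\to\mathrm{Id}$.

Let $F$ be a quotient of series with $D_hF=0$. Expand it as $\sum_{j\geq j_0}F_j$, with $F_j\in k(z)$ homogeneous of degree $j$. Then $D_0F_{j_0}=0$ and $D_0F_{j+1}=-XF_j$. If $D_0F_j=0$ and $XF_j\neq0$, then $u=-F_{j+1}/XF_j$ satisfies $D_0u=1$. By induction, $D_0F_j=XF_j=0$ for all $j$.

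Apply Ziglin's theorem for generic values of $t$ and of the variables of index at least $3$. It shows that the differential of each $F_j$ with respect to $(x_1,x_2,y_1,y_2)$ is proportional to $dP$. The same then holds for $F$. So $dF$ lies in the span of $dP$ and the $dx_i,dy_i$ with $i\geq3$. The isotropic subspaces of that span have dimension at most $n-1$.
\end{proof}

The second example is the cotangent lift of Euler's saddle-node, whose holonomy is classical; see \cite{MR82}. The conjugate pairs are $(x,y)$ and $(q,p)$.

\begin{prop}\label{euler}
Let $H=x^2y+(q-x)p$, and let $\Gamma$ be the punctured $q$-axis. All the $G_m$ are abelian, and $H$ is formally integrable along $\Gamma$. However, on no connected neighbourhood of $\Gamma$ is there a meromorphic first integral independent of $H$.
\end{prop}

\begin{proof}
Again $h=H$, and (G3) applies. The divergent series $S(x)=\sum_{j\geq1}(j-1)!\,x^j$ satisfies $x^2\,dS/dx=S-x$. Since $\dot x=x^2$, $\dot q=q-x$ and $\dot p=-p$, the series $(q-S(x))p$ is a formal first integral. It is independent of $H$.

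Use $(x,y,H)$ as coordinates on the transversal $q=1$. On $H=0$ we have $p=-x^2y/(q-x)$. So $dx/dq=x^2/(q-x)$, and $dy/dq$ is $y$ times a function of $x$ and $q$. On $H=0$, the holonomy of the circle $|q|=1$ is therefore of the form
$$\varphi(x,y)=(f(x),g(x)y),\qquad f(x)=x+2\pi i\,x^2+\cdots.$$
The formal first integral restricts to $-\xi(x)y$, where
$$\xi(x)=x^2\,\frac{1-S(x)}{1-x}.$$
Hence $\xi(x)y$ is $\varphi$-invariant. Every power $\xi^j$ with $j\neq0$ diverges.

A meromorphic first integral independent of $H$ restricts to an invariant meromorphic germ on the transversal. Expand this germ in powers of $H$. Not all the coefficients are constant, and the first non-constant one is a $\varphi$-invariant meromorphic germ $\Psi(x,y)$. Expand $\Psi=\sum_jc_j(x)y^j$, where the $c_j$ are convergent Laurent series. Each term is $\varphi$-invariant, so $c_j/\xi^j\in\CC((x))$ is $f$-invariant.

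An $f$-invariant Laurent series $b$ is constant. Indeed, if $b_\ell x^\ell$ were its first non-constant term, then $b\circ f-b$ would begin with $2\pi i\,\ell\,b_\ell x^{\ell+1}$. So $c_j\in\CC\,\xi^j$. Convergence forces $c_j=0$ for $j\neq0$, and $\Psi$ is constant. This is a contradiction.
\end{proof}

\section{Conclusion}

When $\g_1$ is solvable, reducing the coefficients of the Hamiltonian modulo the operators $\partial+\lambda$ reduces all the variational equations. Abelianity then means that the terms of non-zero weight vanish and that the remaining constant series commute. These series are first integrals, which is why the criterion has a converse.

Two questions remain open here. Our proof gives no bound for the order $m_0$ of Corollary \ref{families}. And we do not characterize the non-hyperbolic curves along which formal integrability implies holomorphic integrability.

\section*{Appendix: Commuting hyperbolic symplectic maps}

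For one map of the plane, the next result is Moser's theorem \cite{Mo56}. For commuting families, its convergence part is a variant of \cite[Theorem 4.13]{GS16}. We give a full proof, following their method, because we need a parameter.

\begin{prop}\label{moser}
Let $\mathcal A$ be an abelian group of germs of biholomorphisms $(e,z)\mapsto(e,\varphi(e,z))$ of $(\CC\times\CC^{2\nu},0)$, symplectic in $z$. Suppose that the eigenvalues of $\partial_z\varphi(0,0)$ are given by characters $\rho_1^{\pm1},\dots,\rho_\nu^{\pm1}$ of $\mathcal A$, and that the $\log|\rho_i|$ are linearly independent over $\mathbb R$. Then the $\mathcal A$-invariant holomorphic germs commute pairwise for the bracket in $z$, and $\nu$ of them have independent differentials in $z$.
\end{prop}

\begin{proof}
Write $z=(x,y)$. Let $\delta_1,\dots,\delta_\nu$ be the standard basis of $\ZZ^\nu$, and put $\delta_{\nu+i}=-\delta_i$. Give $z_j$ and $dz_j$ the \emph{type} $\delta_j$, and let types add under products. Write $[F]_\ell$ for the part of $F$ of type $\ell$, and put $|\ell|=\sum|\ell_i|$. Let $\omega_i=x_iy_i$ and $\mathcal O=\CC\{e\}$.

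\emph{Step 1: the linear parts.} Choose $\nu$ elements of $\mathcal A$ whose vectors $(\log|\rho_i|)_i$ form a basis of $\mathbb R^\nu$. Some product of their powers has $2\nu$ eigenvalues of distinct moduli, none of which is $1$. Its fixed points form a holomorphic curve $z=z(e)$, along which a holomorphic symplectic frame diagonalizes its differential in $z$. Every element of $\mathcal A$ fixes this curve pointwise and preserves these eigenlines. After an affine symplectic change of coordinates depending on $e$, every $\varphi\in\mathcal A$ has components
$$\varphi_j=\rho^{\delta_j}z_j+f_j(e,z),\qquad f_j=O(|z|^2),$$
where $\rho=\rho(\varphi,e)\in(\CC^*)^\nu$. Let $\mathcal S$ consist of a large power of each of the $\nu$ chosen elements, together with the inverses of these powers. On a small disc $\Delta$ about $e=0$ we then have the following property:
\begin{equation}\label{poincare}
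\text{for each $\ell\in\ZZ^\nu$, some $\varphi\in\mathcal S$ satisfies $|\rho^\ell|\geq4^{|\ell|}$ on $\Delta$.}
\end{equation}

\emph{Step 2: formal normalization.} Call a map \emph{resonant} if its $j$-th component has type $\delta_j$ for every $j$. Suppose that all elements of $\mathcal A$ are resonant in degrees less than $d$. Let $z^\alpha$ have degree $d$ and type $\ell\neq\delta_j$, and let $c_\varphi$ be its coefficient in $\varphi_j$. The relation $\varphi\circ\tilde\varphi=\tilde\varphi\circ\varphi$ gives
$$(\tilde\rho^{\,\ell}-\tilde\rho^{\,\delta_j})\,c_\varphi=(\rho^\ell-\rho^{\delta_j})\,c_{\tilde\varphi}.$$
By (\ref{poincare}), the first factor is a unit of $\mathcal O$ for some $\tilde\varphi$. Hence $c_\varphi=(\rho^\ell-\rho^{\delta_j})\kappa$, with $\kappa\in\mathcal O$ independent of $\varphi$. Conjugation by $z_j\mapsto z_j+\kappa z^\alpha$ removes this term from every $\varphi$.

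In the limit we obtain $\psi=z+A$, with $A\in\mathcal O[[z]]^{2\nu}$ of order at least $2$, such that every $N_\varphi=\psi^{-1}\circ\varphi\circ\psi$ is resonant. Composing $\psi$ on the right with the inverse of its resonant part, we may assume that $[A_j]_{\delta_j}=0$. We have $N_\varphi=(u_ix_i,v_iy_i)_i$ with $u_i,v_i\in\mathcal O[[\omega]]$.

A formal function or differential form in $z$ which is invariant under all the $N_\varphi$ has type $0$. Indeed, its part of type $\ell$ is invariant, and $N_\varphi$ multiplies the terms of lowest degree of that part by $\rho^\ell$. In particular, $\Omega=\psi^*(\sum dx_i\wedge dy_i)$ has type $0$. So the fields $X_i=x_i\partial_{x_i}-y_i\partial_{y_i}$ preserve $\Omega$, and have Hamiltonians $J_i=\omega_i+\cdots$ for it.

Each $N_\varphi$ preserves $X_i$ and $\Omega$, hence $J_i$. Thus $J_i$ has type $0$, and $\mathcal O[[J]]=\mathcal O[[\omega]]$ is exactly the ring of invariant series. It follows that $u_iv_i=1$. Since $X_iJ_j=0$, the invariant series commute for $\Omega$. This proves the first assertion. For the second, it suffices to show that $\psi$ converges, since we may then take the germs $\omega_i\circ\psi^{-1}$.

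\emph{Step 3: convergence.} For $\varphi\in\mathcal S$, write $u_i=\rho_iw_i$, where $w=w(\varphi)$. Separating types in $\varphi\circ\psi=\psi\circ N_\varphi$ gives
\begin{equation}\label{fixed}
w_i=1+\frac{[f_i(e,z+A)]_{\delta_i}}{\rho_ix_i}\quad(i\leq\nu),\qquad
[A_j]_\ell=\frac{[f_j(e,z+A)]_\ell}{\rho^\ell w^\ell-\rho^{\delta_j}}\quad(\ell\neq\delta_j).
\end{equation}
In the second formula we use an element $\varphi\in\mathcal S$ given by (\ref{poincare}) for $\ell-\delta_j$.

Iterate (\ref{fixed}), starting from $A=0$ and $w(\varphi)=1$. If an iterate $(A,w)$ agrees with the formal solution modulo $(\m^{d+1},\m^d)$, then the next one agrees with it modulo $(\m^{d+2},\m^{d+1})$, because $f_j=O(|z|^2)$. So each coefficient stabilizes at that of the formal solution, and is holomorphic on $\Delta$.

Fix $e\in\Delta$, and use the submultiplicative norm $\|\sum c_\alpha z^\alpha\|=\sum|c_\alpha|r^{|\alpha|}$. Suppose that an iterate satisfies
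\begin{equation}\label{ball}
\|A_j\|\leq r,\qquad\|w_i-1\|\leq1/5 .
\end{equation}
Then $\|w_i^{\pm1}\|\leq5/4$. For $\ell\neq\delta_j$ we have $|\ell|\leq2|\ell-\delta_j|$. So $\eta=\rho^{\delta_j-\ell}w^{-\ell}$ has norm at most $(25/64)^{|\ell-\delta_j|}<1/2$, and
$$\big\|(\rho^\ell w^\ell-\rho^{\delta_j})^{-1}\big\|=\big\|\rho^{-\delta_j}\eta\,(1-\eta)^{-1}\big\|\leq|\rho^{-\delta_j}|.$$
After shrinking $\Delta$, we have $\|f_j(e,z+A)\|=O(r^2)$, uniformly in $e\in\Delta$, in $\varphi\in\mathcal S$ and in $A$ satisfying (\ref{ball}). The norm is additive over types, so the next iterate satisfies $\|A_j\|=O(r^2)$ and $\|w_i-1\|=O(r)$. For a small $r$ independent of $e$, it satisfies (\ref{ball}) again. Hence the formal solution satisfies (\ref{ball}) on $\Delta$, and $\psi$ is holomorphic in $(e,z)$ near the origin.
\end{proof}

\end{document}
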